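# A short proof of exponential stability for compressible Navier–Stokes flows with bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Yao and Zhang proved that a global strong solution of the compressible Navier–Stokes equations on $\mathbb T^3$ converges exponentially to equilibrium if its density stays bounded. Large data and vacuum are allowed. We give a short proof that tests the momentum equation only with $u$ and $u_t$. It needs no pressure corrector and no continuity argument, and its decay rate depends on the solution only through the density bound. We also give short proofs of their two companion theorems, on uniform convergence of the density and on persistence of vacuum.

## 1. Introduction

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad 
\rho\dot u+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u .
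\tag{1}
$$

Here $\dot u=u_t+u\cdot\nabla u$, $P=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. Put $\nu=2\mu+\lambda>0$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^3)$ norm and $\bar f=\int f$ for the mean.

As in [15], a *global strong solution* satisfies (1) almost everywhere and, for some $q\in(3,6]$ and on every bounded time interval,

$$
\begin{gathered}
0\le\rho\in C_tW^{1,q},\qquad \rho_t\in C_tL^q,\qquad u\in C_tH^2\cap L^2_tW^{2,q},\\
u_t\in L^2_tH^1,\qquad \sqrt\rho\,u_t\in L^\infty_tL^2 .
\end{gathered}
\tag{2}
$$

Fix such a solution, with initial value $(\rho_0,u_0)$, and assume

$$
\int\rho_0=1,\qquad \sup_{t\ge0}\|\rho(t)\|_\infty\le M .
$$

Let $m_0=\int\rho_0u_0$ and

$$
N_0(t)=\|\rho-1\|_2+\|\sqrt\rho\,(u-m_0)\|_2,\qquad N(t)=N_0(t)+\|\nabla u\|_2 .
$$

Set $K=N(0)$ and $K_0=N_0(0)\le K$. All constants may depend on $\mu,\lambda,\gamma$.

**Theorem 1.** *There are constants $C_1$ and $\eta>0$, independent of $t$, such that*

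$$
N(t)\le C_1e^{-\eta t}\qquad\text{for all }t\ge0. \tag{3}
$$

*More precisely, there are $\eta,C_0>0$ depending only on $M$ such that, with $T=1+C_0K_0^4$,*

$$
N(t)\le C_0K_0\,e^{-\eta(t-T)}\quad(t\ge T),\qquad N_0(t)\le C_0K_0\quad(t\ge0). \tag{4}
$$

*Thus (3) holds with $C_1=(C_0K_0+\Lambda)e^{\eta T}$, where $\Lambda=\max_{[0,T]}\|\nabla u\|_2$ is finite by (2).*

**Theorem 2.**

*(a) If $\rho_0\ge c_0>0$, then $\|\rho(t)-1\|_\infty\le C_2c_0^{-\gamma}e^{-\eta_2t}$ for all $t\ge0$. Here $\eta_2>0$ depends only on $M$, and $C_2$ only on $M$ and $C_1$.*

*(b) If $\inf\rho_0=0$, then $\inf\rho(\cdot,t)=0$ for all $t\ge0$.*

Estimate (3) is the main theorem of Wu, Yao and Zhang [15, Theorem 1.1], under the same hypotheses. Theorem 2 gives their Theorems 1.2 and 1.3.

### Previous proofs

Fang, Zi and Zhang [3] proved exponential decay of the energy for bounded density. Peng and Shi [12] removed the density bound for weak solutions in bounded domains. These results do not give decay of $\|\nabla u(t)\|_2$.

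The energy identity contains no dissipation for the density. The standard remedy is to add a nonlocal corrector to the energy, built from the Bogovskii operator or from $\Delta^{-1}\operatorname{div}$. The proof of (3) in [15], which is the simplest I know of, has three stages:

1. It proves decay of $N_0$ using the corrector $\int(\rho-1)\Delta^{-1}\operatorname{div}(\rho(u-m_0))$.
2. It tests the momentum equation with $\dot u$ and estimates the resulting cubic terms in $\nabla u$.
3. It uses the first stage to make a second Lyapunov functional small, and propagates the smallness by a continuity argument.

The later two-dimensional work of Danchin and Wang [1] also starts with a separate decay theorem for a corrected energy. For Theorem 2(a), [15] uses a commutator theorem of Coifman, Lions, Meyer and Semmes, and a separate barrier argument for a lower bound on $\rho$.

### What is new

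- **The first stage is unnecessary.** The dissipation in the $H^1$ estimate already controls $\|\rho-1\|_2$, by Poincaré's inequality for the effective viscous flux. One functional $Y\simeq N^2$ suffices.
- **The continuity argument is unnecessary.** The differential inequality for $Y$ is linear in $1/Y$. It can be integrated without first making $Y$ small.
- **Theorem 2(a) reduces to a linear ODE for $1/P$.** Neither the commutator theorem nor a preliminary lower bound on $\rho$ is needed.
- **The conclusion is more precise.** The rates do not depend on $K$ or $c_0$, and the waiting time $T$ is explicit.

Several ingredients are classical. The effective viscous flux comes from Hoff [4] and Lions [11], and its use with the multiplier $u_t$ follows Desjardins [2]. Li, Lu and Shang [8] recover density damping from the flux in a one-dimensional heat-conducting problem. Choosing a good time from the dissipation integral is Leray's idea [7]. The linear ODE is modelled on the one-dimensional formula of Kazhikhov and Shelukhin [6].

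### Dependence of the constants

In [15] the constants are said to be "dependent on $M$ and $K$, but independent of $t$". The decay inequality (3.30) there is obtained only after a time $T_1$ chosen for the given solution. On $[0,T_1]$ the gradient is bounded through (2). So the prefactor obtained in [15] involves $\max_{[0,T_1]}\|\nabla u\|_2$, just as ours involves $\Lambda$. Every other constant in Theorem 1 is controlled by $M$ and $K$ alone.

The following supplement goes beyond the argument of [15]. It is not used in the proofs of Theorems 1 and 2.

**Proposition 3.** *If $\lambda<(5+2\sqrt{10})\mu$, then $\Lambda$, and hence $C_1$ and $C_2$, can be bounded in terms of $M$ and $K$ alone.*

For larger $\lambda$, such a bound on $\Lambda$ is proved neither here nor in [15]. It is the a priori estimate behind the density blow-up criterion, which to my knowledge is available only under restrictions on the viscosities. See [13] for $\lambda<7\mu$ and [14] for $\lambda<29\mu/3$. The range $\lambda<(5+2\sqrt{10})\mu$ appears in [9], for a coupled system.

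## 2. Proof of Theorem 1

In this section, $C$ and the constants implicit in $\simeq$ depend only on $M,\mu,\lambda,\gamma$. Besides the Poincaré–Sobolev inequality, we use the standard Gagliardo–Nirenberg and div–curl inequalities on $\mathbb T^3$:

$$
\|f-\bar f\|_\infty^2\le C\|f-\bar f\|_6\|\nabla f\|_6,\qquad
\|\nabla v\|_p\le C(\|\operatorname{div}v\|_p+\|\operatorname{curl}v\|_p)\quad(p=2,6).
$$

The Galilean change $(\rho,u)\mapsto(\rho,u-m_0)(x+tm_0,t)$ lets us assume $m_0=0$. Then $\int\rho=1$ and $\int\rho u=0$ at all times, so

$$
|\bar u|=\Big|\int\rho(u-\bar u)\Big|\le M\|u-\bar u\|_1 .
$$

Therefore

$$
\|u\|_6\le C\|\nabla u\|_2,\qquad \|u\|_\infty^2\le C\|\nabla u\|_2\|\nabla u\|_6. \tag{5}
$$

Let $\omega=\operatorname{curl}u$, and let $F=\nu\operatorname{div}u-(P-\bar P)$ be the effective viscous flux. Both have mean zero. Define

$$
\begin{aligned}
E&=\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\Big),
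& D&=\mu\|\omega\|_2^2+\nu\|\operatorname{div}u\|_2^2,\\
B&=\frac\mu2\|\omega\|_2^2+\frac1{2\nu}\|F\|_2^2,
& X&=\|\sqrt\rho\,\dot u\|_2 .
\end{aligned}
$$

The second term in the integrand of $E$ is comparable to $(\rho-1)^2$ for $0\le\rho\le M$. Thus $E\simeq N_0^2$. Also $D\simeq\|\nabla u\|_2^2$. By (2), $E$ and $B$ are locally absolutely continuous, and the computations below hold for almost every $t$.

The mass equation gives

$$
P_t+\operatorname{div}(Pu)+(\gamma-1)P\operatorname{div}u=0. \tag{6}
$$

Testing the momentum equation with $u$ and using (6) gives the energy identity $E'=-D$. With $E_0=E(0)\simeq K_0^2$, we obtain

$$
E(t)\le E_0,\qquad \int_0^\infty D\,dt\le E_0. \tag{7}
$$

This proves the second bound in (4).

### Step 1. The flux controls the density

The momentum equation reads

$$
\rho\dot u=\nabla F-\mu\operatorname{curl}\omega. \tag{8}
$$

The two terms on the right are orthogonal in $L^2$, and $\operatorname{div}\omega=0$. Poincaré's inequality therefore gives

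$$
\|F\|_{H^1}+\|\omega\|_{H^1}\le CX. \tag{9}
$$

By the div–curl and Sobolev inequalities,

$$
\|\nabla u\|_6\le C(X+\|P-\bar P\|_6)\le C(X+1). \tag{10}
$$

Since $(\rho-1)^2\le(\rho-1)(P-1)$ and $\int(\rho-1)=0$, we have $\|\rho-1\|_2^2\le\int(\rho-1)(P-\bar P)$. Hence

$$
\|\rho-1\|_2\le\|P-\bar P\|_2=\|\nu\operatorname{div}u-F\|_2\le C(D^{1/2}+X).
$$

In the other direction, $\|\nu\operatorname{div}u-F\|_2\le\|P-1\|_2\le CE^{1/2}$. Together with (5) and (9), these bounds give

$$
E+B\le C(D+X^2),\qquad E+B\simeq E+D\simeq N^2. \tag{11}
$$

### Step 2. One differential inequality

Test (8) with $u_t=\dot u-u\cdot\nabla u$. Using $\nu\operatorname{div}u_t=F_t+P_t-\bar P'$, $\int F=0$ and (6), we get

$$
B'+X^2=\int\rho\dot u\cdot(u\cdot\nabla u)+\frac1\nu\int P\big((\gamma-1)F\operatorname{div}u-u\cdot\nabla F\big).
$$

The last term is at most $CXD^{1/2}$ by (5) and (9). Young's inequality yields

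$$
B'+\tfrac12X^2\le\|\sqrt\rho\,u\cdot\nabla u\|_2^2+CD. \tag{12}
$$

By (5) and (10),

$$
\|\sqrt\rho\,u\cdot\nabla u\|_2^2\le C\|u\|_\infty^2D\le CD^{3/2}(X+1)\le\tfrac14X^2+C(D+D^3).
$$

Thus $B'+\frac14X^2\le A(D+D^3)$ for some $A=A(M)>0$. Put $Y=B+(A+1)E$. Since $E'=-D$,

$$
Y'+\tfrac14X^2+D\le AD^3. \tag{13}
$$

By (11), we have $Y\simeq N^2$, $Y\le C(D+X^2)$ and $D\le CY$. So there are $\alpha,\beta>0$, depending only on $M$, such that

$$
Y'+\alpha Y\le\beta DY^2. \tag{14}
$$

### Step 3. Integration

Let $0\le s\le t$ and suppose $Y(t)>0$. Then $Y>0$ on $[s,t]$, because $Y$ vanishes exactly when $E$ does, and $E$ is nonincreasing. On this interval, (14) says that $(e^{-\alpha\tau}/Y)'\ge-\beta e^{-\alpha\tau}D$. Integrating,

$$
\frac{e^{-\alpha(t-s)}}{Y(t)}\ge\frac1{Y(s)}-\beta R(s),\qquad\text{where } R(s)=\int_0^\infty e^{-\alpha\tau}D(s+\tau)\,d\tau. \tag{15}
$$

By (7) and Fubini's theorem, $\int_0^\infty(D+\alpha R)\,ds\le2E_0$. So for any $T\ge1$ there is $s\in[0,T]$ with $D(s)+\alpha R(s)\le2E_0/T$. At this time, (7) and (11) give

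$$
Y(s)\le CK_0^2,\qquad \beta Y(s)R(s)\le CK_0^4/T .
$$

Take $T=1+C_0K_0^4$, with $C_0$ so large that the last quantity is at most $\frac12$. Then (15) gives

$$
Y(t)\le2Y(s)e^{-\alpha(t-s)}\le CK_0^2e^{-\alpha(t-T)}\qquad(t\ge T).
$$

This bound is trivial if $Y(t)=0$. It proves (4) with $\eta=\alpha/2$ and $C_0$ large enough, and (3) follows. ∎

## 3. Proof of Theorem 2

We keep $m_0=0$. Constants $C$ may now also depend on $C_1$.

On bounded time intervals, $u$ is bounded and $\nabla u\in L^1_tC_x$. Thus $u$ has a flow $\Phi_t$, and $(a,t)\mapsto(\Phi_t(a),t)$ is bi-Lipschitz on such intervals. The chain rule for Sobolev functions therefore holds along almost every path. In particular,

$$
\rho(\Phi_t(a),t)=\rho_0(a)\exp\Big(-\int_0^t\operatorname{div}u(\Phi_\tau(a),\tau)\,d\tau\Big). \tag{16}
$$

Both sides are continuous in $a$, so (16) holds for every $a$. By Liouville's formula, $\Phi_t$ carries the measure $\rho_0\,da$ to $\rho\,dx$.

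If $\inf\rho_0=0$, the continuous function $\rho_0$ vanishes at some point, and (16) proves (b).

For (a), fix any path $x(t)=\Phi_t(a)$. All estimates below are uniform in $a$.

### The flux along a path

Integrating (13) and using (3) gives $\int_t^\infty X^2\,d\tau\le Ce^{-\alpha t}$. Since $P$ is bounded, $\|P-\bar P\|_6^2\le CE^{1/3}$. Hence (10) gives

$$
\int_t^\infty\|\nabla u\|_6^2\,d\tau\le Ce^{-\alpha t/3}. \tag{17}
$$

Let $\Gamma$ be the periodic Green function, with $\Delta\Gamma=\delta-1$. It is smooth away from $0$ and satisfies $|\nabla^k\Gamma(y)|\le C|y|^{-1-k}$ for $k=1,2$. In particular, $\nabla\Gamma\in L^{6/5}$. By (8), $\Delta F=\operatorname{div}(\rho\dot u)$, so

$$
F=\partial_i\Gamma*(\rho\dot u^i).
$$

For almost every $t$ this holds at every point, since $F\in W^{1,q}$ and $\rho\dot u\in L^6$ make both sides continuous.

Following [2, 11, 15], we evaluate $\Delta^{-1}\operatorname{div}(\rho u)$ along the path. We write it with the kernel (compare [5]):

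$$
\psi(t)=\int\nabla\Gamma\big(x(t)-\Phi_t(b)\big)\cdot u(\Phi_t(b),t)\,\rho_0(b)\,db .
$$

Differentiating and changing variables gives $\psi'(t)=F(x(t),t)+g(t)$, where

$$
g(t)=\int\partial_i\partial_j\Gamma(x(t)-y)\,\big(u^j(x(t),t)-u^j(y,t)\big)\,(\rho u^i)(y,t)\,dy .
$$

By (5) and the inequalities of Hölder and Morrey,

$$
|\psi|\le C\|u\|_6\le Ce^{-\alpha t/2},\qquad
|g|\le C\|u\|_{C^{1/2}}^2\int|y|^{-5/2}\,dy\le C\|\nabla u\|_6^2. \tag{18}
$$

To justify the differentiation, note that distinct paths never meet. So the integrand defining $\psi$ is locally absolutely continuous in $t$ for almost every $b$. By the same kernel bounds, its time derivative has $L^1(db)$ norm at most $C(\|\dot u\|_6+\|\nabla u\|_6^2)$. This is locally integrable in time by (2), so Fubini's theorem applies.

Set $\kappa=\gamma/\nu$ and

$$
\phi(t)=-\kappa\psi(t)+\kappa\int_t^\infty(1-\bar P-g)\,d\tau .
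$$

Since $0\le\bar P-1\le(\gamma-1)E$, estimates (17) and (18) give

$$
|\phi(t)|\le Ce^{-\alpha t/3},\qquad \phi'=-\kappa\big(F(x(t),t)+1-\bar P\big).
$$

### A linear equation for $1/P$

By (16), $z(t)=1/P(x(t),t)$ is finite and satisfies

$$
z'=\gamma z\operatorname{div}u=\kappa z(F+P-\bar P)=\kappa-(\kappa+\phi')z .
$$

Hence $w=ze^\phi-1$ solves

$$
w'+\kappa w=\kappa(e^\phi-1),\qquad |w(0)|\le Cc_0^{-\gamma},
$$

where we used $c_0\le1$. With $\eta_2=\min(\alpha/3,\kappa/2)$, Duhamel's formula gives $|w(t)|\le Cc_0^{-\gamma}e^{-\eta_2t}$. The same bound follows for $z-1=e^{-\phi}w+e^{-\phi}-1$. Finally,

$$
|\rho-1|\le|P-1|=P\,|z-1|\le M^\gamma|z-1|
$$

along the path. Since $\Phi_t$ is onto, this proves (a). ∎

## 4. Proof of Proposition 3

We keep $m_0=0$ and let $C$ depend on $M$ and $K$. We use the multiplier $|u|^{r-2}u$, as in [4, 10, 13, 14], with $r\in(3,4]$ close to $3$.

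Put $\ell=\lambda/\mu$ and $d=\operatorname{div}u$. Where $u\ne0$, put $e=u/|u|$ and $h=e\cdot\nabla|u|=e^ie^j\partial_iu^j$. Testing the momentum equation gives

$$
\frac1r\frac{d}{dt}\int\rho|u|^r+\mu\int|u|^{r-2}Q\le C\int|u|^{r-2}|\nabla u|, \tag{19}
$$

where

$$
Q=|\nabla u|^2+(r-2)\big|\nabla|u|\big|^2+(1+\ell)\,d\,\big(d+(r-2)h\big).
$$

In an orthonormal basis starting with $e$, the first diagonal entry of $\nabla u$ is $h$ and the other two sum to $d-h$. Thus $|\nabla u|^2\ge h^2+\frac12(d-h)^2$. Also $|\nabla|u||^2\ge h^2$. So, for $0\le\varepsilon<1$,

$$
Q-\varepsilon|\nabla u|^2\ge(1-\varepsilon)\Big(h^2+\frac{(d-h)^2}2\Big)+(r-2)h^2+(1+\ell)\,d\,\big(d+(r-2)h\big).
$$

At $\varepsilon=0$ and $r=3$, the right side is $\frac52h^2+\ell hd+(\ell+\frac32)d^2$. This form is positive definite exactly when $|\ell-5|<2\sqrt{10}$. That condition holds because $-\frac23\le\ell<5+2\sqrt{10}$. We can therefore fix $\varepsilon>0$ and $r\in(3,4]$, depending only on $\ell$, such that $Q\ge\varepsilon|\nabla u|^2$.

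Young's inequality in (19), together with (5), now gives

$$
\frac d{dt}\int\rho|u|^r\le C\int|u|^{r-2}\le C(1+D).
$$

Since $\|u_0\|_r\le C$ and $T\le C$, (7) shows that $\|\sqrt\rho\,u\|_r\le C$ on $[0,T]$. Put $\theta=3/r<1$. By Hölder's inequality, interpolation and (10),

$$
\|\sqrt\rho\,u\cdot\nabla u\|_2^2\le C\|\nabla u\|_{2r/(r-2)}^2\le CD^{1-\theta}(X+1)^{2\theta}\le\tfrac12X^2+C(1+D).
$$

Then (12) gives $B'\le C(1+D)$ on $[0,T]$. Since $B(0)\le C$, (7) and (11) yield $\Lambda\le C$. ∎
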